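\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,bm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\widehat{\mathbb E}}
\newcommand{\cE}{\widehat{\mathcal E}}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\Capc}{\mathbb V}
\newcommand{\HH}{\mathscr H}
\newcommand{\LL}{\mathscr L}
\newcommand{\R}{\mathbb R}
\newcommand{\toV}{\overset{\Capc}{\to}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{center}
{\LARGE\bf An elementary proof of Lindeberg's central limit theorems for martingale like sequences under sub-linear expectations}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Zhang's central limit theorem, and of its functional version, for martingale like arrays under a sub-linear expectation. The hypotheses are unchanged, and the lower variance may vanish. The regularity theory of fully nonlinear parabolic equations is replaced by a convex combination identity for a three-point difference scheme. A single sequence of predictable weights replaces the truncations of the array and Rosenthal's inequality.
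\end{abstract}

\section{Introduction and notations.}

Peng (2008) proved that normalized sums of centered, independent and identically distributed (i.i.d.) variables under a sub-linear expectation converge to a G-normal law. Zhang (2016) extended this to martingale like arrays under a conditional Lindeberg condition and obtained a functional version; random vectors are treated in Zhang (2019). The proofs of Peng (2008) and Zhang (2016) expand the solution of the G-heat equation along the partial sums. The expansion is justified by the interior $C^{1+\alpha/2,2+\alpha}$ estimate for fully nonlinear equations (cf.\ Wang (1992)). This is a deep result, and it needs uniform parabolicity, so that a vanishing lower variance calls for a further perturbation argument (cf.\ Rokhlin (2015)). The martingale case also involves three successive modifications of the array, an $L_p$ theory of conditional expectations, and Rosenthal-type inequalities.

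Other methods are available for i.i.d.\ variables. Krylov (2020) mollifies the value functions of a continuous and a discrete control problem. Guo and Li (2023) combine a representation of the G-expectation with the classical martingale limit theorem and the stability of stochastic integrals. Both arguments rely on independence. Song (2026) shows that in dimension one, for positive lower variance, the second space derivative of the solution $u$ is Lipschitz. He uses the equation $w_t=aw_{xx}$ for $w=u_t$, together with classical quasilinear parabolic theory.

In this paper we prove the two limit theorems of Zhang (2016) without any regularity theory. The expansion needs only an approximate solution, and we obtain one by interpolating the explicit difference scheme. The differences of the discrete time derivative evolve by convex combinations, which bounds the error in the equation, whatever the lower variance. The limit is then identified by applying the resulting estimate to G-normal variables. The only results we quote are the basic properties (G1) and (G2) of the limit process, stated below.

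Several ingredients are borrowed. Expanding along the partial sums is Peng's method. The use of the conditional variance as a clock, and of Lipschitz weights in place of stopping times, follows Zhang (2016). The estimate for the scheme is a discrete relative of Song's argument. In numerical analysis it is a flux bound of the kind proved by Evje and Karlsen (2000), in the incremental form of Harten (1983). Our contribution is to build the test function from this bound and to reduce both theorems to the single estimate (\ref{key}).

The theorems are stated in Section \ref{sec2}. Section \ref{sec3} contains the tools and Section \ref{sec4} the proofs. Two routine lemmas are proved in the appendix. We end this section with the notations.

Let $C_{l,Lip}(\R^d)$ consist of the functions with $|\varphi(\bm x)-\varphi(\bm y)|\le C(1+|\bm x|^m+|\bm y|^m)|\bm x-\bm y|$ for some $C$ and $m$. Let $\HH$ be a linear space of real functions on $\Omega$ which is stable under composition with such functions. A sub-linear expectation is a map $\E:\HH\to[-\infty,\infty]$ that is monotone, constant preserving, sub-additive and positively homogeneous. Put $\cE[X]=-\E[-X]$ and $\LL(\HH)=\{X\in\HH:\E[|X|]<\infty\}$. For a bounded $X\notin\HH$ we set $\E[X]=\inf\{\E[Y]:X\le Y\in\HH\}$; this extension is again monotone and sub-additive. The capacity is $\Capc(A)=\E[I_A]$, and $X_n\toV c$ means that $\Capc(|X_n-c|\ge\delta)\to0$ for all $\delta>0$. We say that $X\le Y$ in $L_1$ if $\E[(X-Y)^+]=0$, and that $X=Y$ in $L_1$ if $\E[|X-Y|]=0$. Inequalities in $L_1$ can be added and chained. They imply $\E[X]\le\E[Y]$ and, by Markov's inequality, $\Capc(X-Y\ge\delta)=0$ for $\delta>0$.

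Fix $r\in[0,1]$ and let
$$G(\alpha)=\tfrac12(\alpha^+-r\alpha^-).$$
A variable $\xi$ is $N(0,[r,1])$ distributed under $\tE$ if $u(t,x)=\tE[\varphi(x+\sqrt t\,\xi)]$ is the viscosity solution of $u_t=G(u_{xx})$, $u(0,\cdot)=\varphi$. Let $W$ be the corresponding canonical G-Brownian motion on $C_{[0,\infty)}$, and $\xi=W(1)$. We use the following facts.
\begin{description}
\item[\rm(G1)] (Peng (2010), Chapters II and III.) $W(0)=0$. For $s\le t$, $\bm Y=(W(s_1),\dots,W(s_d))$ with all $s_i\le s$, and $\varphi\in C_{l,Lip}$,
$$\tE[\varphi(\bm Y,W(t)-W(s))]=\tE\big[\tE[\varphi(\bm y,\sqrt{t-s}\,\xi)]|_{\bm y=\bm Y}\big].$$
All moments of $\xi$ are finite, $\tE[\pm\xi]=0$, $\tE[\xi^2]=1$, $\tE[-\xi^2]=-r$ and $\tE[\xi^4]=3$.
\item[\rm(G2)] (Denis, Hu and Peng (2011); used for the functional theorem only.) There is a tight family $\mathcal P$ of probability measures on $C_{[0,\infty)}$ such that $\tE[F]=\sup_{P\in\mathcal P}E_P[F]$ for bounded continuous $F$.
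\end{description}

\section{Central limit theorems for martingale like sequences.}\label{sec2}

For each $n$, let $\HH_{n,0}\subset\dots\subset\HH_{n,k_n}$ be subspaces of $\HH$ that contain the constants and are stable under $C_{l,Lip}$ functions. Let $\E_{n,k}:\LL(\HH)\to\LL(\HH_{n,k})$ be operators such that, for $X,Y\in\LL(\HH)$,
\begin{description}
\item[\rm(a)] if $X\in\HH_{n,k}$, then $\E_{n,k}[X+Y]=X+\E_{n,k}[Y]$ in $L_1$; if also $XY\in\LL(\HH)$, then $\E_{n,k}[XY]=X^+\E_{n,k}[Y]+X^-\E_{n,k}[-Y]$ in $L_1$;
\item[\rm(b)] $\E[\E_{n,k}[X]]=\E[X]$.
\end{description}
Write $\cE_{n,k}[X]=-\E_{n,k}[-X]$. Let $Z_{n,k}\in\HH_{n,k}$ with $\E[Z_{n,k}^2]<\infty$, and let $S_{n,k}=\sum_{i=1}^kZ_{n,i}$. The following two results are Theorems 3.1 and 3.2 of Zhang (2016).

\begin{theorem}\label{thCLT}
Suppose that, for constants $\rho\ge0$ and $r\in[0,1]$,
\begin{gather}
\sum_{k=1}^{k_n}\E_{n,k-1}[(Z_{n,k}^2-\delta)^+]\toV0\quad\text{for all }\delta>0,\label{c1}\\
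\sum_{k=1}^{k_n}\E_{n,k-1}[Z_{n,k}^2]\toV\rho,\label{c2}\\
\sum_{k=1}^{k_n}\big|r\E_{n,k-1}[Z_{n,k}^2]-\cE_{n,k-1}[Z_{n,k}^2]\big|\toV0,\label{c3}\\
\sum_{k=1}^{k_n}\Big\{\big|\E_{n,k-1}[Z_{n,k}]\big|+\big|\cE_{n,k-1}[Z_{n,k}]\big|\Big\}\toV0.\label{c4}
\end{gather}
Then $\E[\varphi(S_{n,k_n})]\to\tE[\varphi(\sqrt\rho\,\xi)]$ for every bounded continuous $\varphi$, where $\xi\sim N(0,[r,1])$.
\end{theorem}

Let $D_{[0,1]}$ be the space of right continuous paths with left limits, and let $\|\cdot\|$ be the uniform norm. Take non-decreasing integer valued functions $\tau_n\in D_{[0,1]}$ with $\tau_n(0)=0$ and $\tau_n(1)=k_n$, and put $W_n(t)=S_{n,\tau_n(t)}$.

\begin{theorem}\label{thFCLT}
Suppose that (\ref{c1}), (\ref{c3}) and (\ref{c4}) hold and that, for a continuous non-decreasing non-random function $\rho(\cdot)$,
$$\sum_{k\le\tau_n(t)}\E_{n,k-1}[Z_{n,k}^2]\toV\rho(t),\qquad t\in[0,1].$$
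Then $\E[\Phi(W_n)]\to\tE[\Phi(W\circ\rho)]$ for every bounded $\Phi:D_{[0,1]}\to\R$ that is continuous for the uniform norm.
\end{theorem}

\begin{remark}
This class of $\Phi$ contains the bounded Skorohod continuous functions, and also the bounded continuous functions of $(x(t_1),\dots,x(t_d))$. So both conclusions of Zhang's Theorem 3.2 are included. No countable sub-additivity of $\E$ is assumed.
\end{remark}

\section{Basic lemmas and an approximate solution.}\label{sec3}

We drop the index $n$ when it is fixed, and write $N=k_n$. The first two lemmas are proved in the appendix.

\begin{lemma}\label{lemCond}
{\rm(i)} Let $X\in\LL(\HH_0)$ and $Y_k\in\LL(\HH_k)$, and let $f_k\in\HH_{k-1}$ be bounded. Put $A_k=f_k^+\E_{k-1}[Y_k]+f_k^-\E_{k-1}[-Y_k]$. Then
$$\E\Big[X+\sum_{k=1}^N(f_kY_k-A_k)\Big]=\E[X],\qquad\E\Big[\sum_{k=1}^Nf_kY_k\Big]\le\E\Big[\sum_{k=1}^NA_k\Big].$$
{\rm(ii)} If $X,Y\in\LL(\HH)$ and $X\le Y$, then $\E_k[X]\le\E_k[Y]$ in $L_1$.
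\end{lemma}

\begin{lemma}\label{lemLip}
Let $X_n$ and $X$ take values in a metric space. Suppose that for each $\eta>0$ there is a compact set $K$ such that $\tE[\kappa(X)]\le\eta$ for every Lipschitz $\kappa$ with $0\le\kappa\le I_{K^c}$. If $\E[\varphi(X_n)]\to\tE[\varphi(X)]$ for all bounded Lipschitz $\varphi$, then this holds for all bounded continuous $\varphi$.
\end{lemma}

The next lemma takes the place of the regularity theory. Let $\mathcal K$ be the class of $\varphi\in C^3(\R)$ with $|\varphi|,|\varphi'|,|\varphi''|,|\varphi'''|\le1$.

\begin{lemma}\label{lemV}
Let $\varphi\in\mathcal K$, $0<h\le1$ and $T=Jh^2$, where $J$ is a positive integer. There is a function $V$ on $[0,T]\times\R$ such that
\begin{description}
\item[\rm(i)] $V$, $V_x$ and $V_{xx}$ are bounded and Lipschitz, and $\inf\varphi\le V\le\sup\varphi$;
\item[\rm(ii)] $|V(t,x)-\varphi(x)|\le2h+(T-t)/2$;
\item[\rm(iii)] $|V_t+G(V_{xx})|\le2h$ whenever $t/h^2$ is not an integer.
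\end{description}
If $\varphi=\varphi(\bm y,\cdot)\in\mathcal K$ is Lipschitz in a parameter $\bm y\in\R^d$, uniformly in $x$, then {\rm(i)} holds jointly in $(\bm y,t,x)$.
\end{lemma}

\noindent{\bf Proof.} For $i\in\mathbb Z$ and $j\ge0$ define
$$u_i^0=\varphi(ih),\qquad q_i^j=\frac{u_{i+1}^j-2u_i^j+u_{i-1}^j}{h^2},\qquad g_i^j=G(q_i^j),\qquad u_i^{j+1}=u_i^j+h^2g_i^j.$$
All difference quotients of $G$ lie in $[0,1/2]$, and $G(0)=0$. Hence $u_i^{j+1}$ is a convex combination of $u_{i-1}^j,u_i^j,u_{i+1}^j$, and $\inf\varphi\le u_i^j\le\sup\varphi$. Put $d_i^j=g_{i+1}^j-g_i^j$. Taking second differences in the recursion gives $q_i^{j+1}-q_i^j=d_i^j-d_{i-1}^j$. So there are $c_i^j\in[0,1/2]$ with
\begin{equation}\label{g}
g_i^{j+1}=g_i^j+c_i^j(d_i^j-d_{i-1}^j).
\end{equation}
Subtracting this equation at $i$ from the one at $i+1$, we get
\begin{equation}\label{d}
d_i^{j+1}=c_{i+1}^jd_{i+1}^j+(1-c_{i+1}^j-c_i^j)d_i^j+c_i^jd_{i-1}^j.
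\end{equation}
The right side of (\ref{g}) is a convex combination of $g_{i-1}^j,g_i^j,g_{i+1}^j$, and that of (\ref{d}) is a convex combination as well. Since $|g_i^0|\le1/2$ and $|d_i^0|\le\frac12|q_{i+1}^0-q_i^0|\le h/2$, induction and (\ref{g}) give
\begin{equation}\label{grid}
|g_i^j|\le1/2,\qquad|g_{i+1}^j-g_i^j|\le h/2,\qquad|g_i^{j+1}-g_i^j|\le h/2.
\end{equation}

Now we interpolate. Let $\Lambda(x)=(1-|x|)^+$, and let $B=\Lambda*\Lambda$ be the cubic B-spline. Then $B\ge0$ vanishes outside $(-2,2)$, $B''(x)=\Lambda(x+1)-2\Lambda(x)+\Lambda(x-1)$, and $\sum_i\Lambda(x-i)=\sum_iB(x-i)=1$. With $s=(T-t)/h^2$, set
$$V(t,x)=\sum_{j=0}^J\sum_{i\in\mathbb Z}u_i^j\,\Lambda(s-j)B(x/h-i).$$
At most eight terms are nonzero at any point, and (i) follows. So does the claim about the parameter, because each of the $J$ steps of the scheme is a Lipschitz map for the supremum norm.

Let $l<s<l+1$ and $m\le x/h\le m+1$, with $l,m$ integers. Differentiation and summation by parts give
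$$-V_t=\sum_{i=m-1}^{m+2}g_i^l\,B(x/h-i),\qquad V_{xx}=\sum_{j=l}^{l+1}\sum_{i=m}^{m+1}q_i^j\,\Lambda(s-j)\Lambda(x/h-i).$$
Both are convex combinations. Thus $|V_t|\le1/2$, and (ii) follows from $|V(T,x)-\varphi(x)|\le2h$. As $G$ is monotone, $G(V_{xx})$ and $-V_t$ both lie between the least and the greatest of the numbers $g_i^j$ with $l\le j\le l+1$ and $m-1\le i\le m+2$. By (\ref{grid}) these numbers differ by at most $2h$. This proves (iii). $\Box$

\begin{remark}
The proof never inverts $G$, which is why $r=0$ needs no separate treatment. The identity (\ref{d}) is special to dimension one, and we make no claim about random vectors.
\end{remark}

We record Taylor's formula for $V$. Let $L\ge1$ bound $|V_x|$, $|V_{xx}|$ and the Lipschitz constant of $V_{xx}$, and put $\epsilon=h/L$. For $0\le\theta\le\epsilon^2$, $0\le t\le T-\theta$ and all $x,z$, with the derivatives taken at $(t,x)$,
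\begin{equation}\label{taylor}
\Big|V(t+\theta,x+z)-V(t,x)-V_xz-\tfrac12V_{xx}z^2+G(V_{xx})\theta\Big|\le4h(\theta+z^2)+2L(z^2-\epsilon^2)^+.
\end{equation}
Indeed, expand in space at time $t$, and integrate (iii) in time at the point $x+z$. This bounds the left side by
$$L\min(|z|^3,z^2)+2h\theta+\tfrac L2\theta(\theta+|z|).$$
If $|z|\le2\epsilon$, this is at most $4h(\theta+z^2)$. If $|z|>2\epsilon$, then $\theta\le|z|/2$, and it is at most $2h\theta+\frac32Lz^2\le2h\theta+2L(z^2-\epsilon^2)$.

\section{Proofs of the central limit theorems.}\label{sec4}

\subsection{Proof of the central limit theorem}

We prove the theorem with a parameter $\bm Y_n$. It costs nothing, and is needed only for the functional theorem.

\begin{lemma}\label{lemMain}
Assume (\ref{c1})--(\ref{c4}). Let $\bm Y_n$ be a $d$-dimensional vector with components in $\HH_{n,0}$, let $\varphi(\bm y,x)$ be bounded and Lipschitz, and put $\overline\varphi(\bm y)=\tE[\varphi(\bm y,\sqrt\rho\,\xi)]$. Then
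$$\E[\varphi(\bm Y_n,S_{n,k_n})]-\E[\overline\varphi(\bm Y_n)]\to0.$$
\end{lemma}

\noindent{\bf Proof.} By mollifying in $x$ and multiplying by a positive constant, we may assume that $\varphi(\bm y,\cdot)\in\mathcal K$ for all $\bm y$. Fix $h\in(0,1]$, and let $T$ be the least multiple of $h^2$ that exceeds $\rho$. Take $V$, $L$ and $\epsilon$ from Section \ref{sec3}. They do not depend on $n$ or on the array.

\medskip
{\em Step 1. A clock and weights.} Define the following elements of $\HH_{k-1}$:
\begin{gather*}
a_k=\E_{k-1}[Z_k^2],\qquad b_k=\cE_{k-1}[Z_k^2],\qquad\ell_k=\E_{k-1}[(Z_k^2-\epsilon^2)^+],\qquad\theta_k=a_k^+\wedge\epsilon^2,\\
e_k=|a_k-\theta_k|+|b_k-r\theta_k|+|\ell_k|+|\E_{k-1}[Z_k]|+|\cE_{k-1}[Z_k]|,\qquad t_k=\sum_{i=1}^k\theta_i.
\end{gather*}
By (a) and Lemma \ref{lemCond}(ii), $\ell_k\ge0$ and $0\le a_k\le\epsilon^2+\ell_k$ in $L_1$. Hence $|a_k-\theta_k|\le\ell_k$ in $L_1$, and (\ref{c1})--(\ref{c4}) give
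$$\sum_{k=1}^Ne_k\toV0,\qquad t_N\toV\rho.$$
Let $\chi$ be a non-increasing Lipschitz function that equals $1$ on $(-\infty,(\rho+T)/2]$ and $0$ on $[T,\infty)$. Put $w_k=\chi\big(\sum_{i\le k}(\theta_i+e_i)\big)$. Then $w_k\in\HH_{k-1}$, $1=w_0\ge w_1\ge\dots\ge w_N\ge0$, and $t_k<T$ wherever $w_k>0$. Moreover,
\begin{equation}\label{w}
\sum_{k=1}^Nw_k(\theta_k+e_k)\le T,\qquad\Capc(w_N<1)\to0,\qquad\beta_n:=\E\Big[\sum_{k=1}^Nw_ke_k\Big]\to0.
\end{equation}
For the first bound, consider the last $k$ with $w_k>0$. The third statement follows from $\beta_n\le\delta+T\,\Capc(\sum_ke_k\ge\delta)$ for every $\delta>0$.

\medskip
{\em Step 2. The main estimate.} Let $V_k=V(\bm Y_n;t_k\wedge T,S_k)\in\HH_k$. For any $f_k\in\HH_{k-1}$ with $0\le f_k\le w_k$, put $f_0=1$, $f_{N+1}=0$ and
\begin{equation}\label{M}
M(f)=V_0+\sum_{k=1}^Nf_k(V_k-V_{k-1})=\sum_{k=0}^N(f_k-f_{k+1})V_k.
\end{equation}
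We claim that
\begin{equation}\label{key}
\big|\E[M(f)]-\E[V_0]\big|\le8hT+4L\beta_n.
\end{equation}
Let $p_k$ and $q_k$ be the values of $V_x$ and $V_{xx}$ at $(\bm Y_n;t_{k-1}\wedge T,S_{k-1})$. They belong to $\HH_{k-1}$ and are bounded by $L$. Define $R_k$ by
$$V_k-V_{k-1}=D_k+p_kZ_k+R_k,\qquad D_k=\tfrac12(q_kZ_k^2-q_k^+a_k+q_k^-b_k).$$
Since $\frac12q_kZ_k^2-G(q_k)\theta_k-D_k=\frac12q_k^+(a_k-\theta_k)-\frac12q_k^-(b_k-r\theta_k)$, the bound (\ref{taylor}) shows that, wherever $w_k>0$,
$$|R_k|\le4h(\theta_k+Z_k^2)+2L(Z_k^2-\epsilon^2)^++Le_k.$$
We apply Lemma \ref{lemCond}(i) to the variables $Z_k^2$, $Z_k$ and $(Z_k^2-\epsilon^2)^+$, and use (\ref{w}) with $a_k\le\theta_k+e_k$ and $\ell_k\le e_k$. This gives
$$\E\Big[V_0+\sum_kf_kD_k\Big]=\E[V_0],\qquad\E\Big[\pm\sum_kf_kp_kZ_k\Big]\le L\beta_n,\qquad\E\Big[\sum_kf_k|R_k|\Big]\le8hT+3L\beta_n.$$
Now (\ref{key}) follows from $-\E[-Y]\le\E[X+Y]-\E[X]\le\E[Y]$.

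\medskip
{\em Step 3. Removing the weights.} Take $f_k=w_k$. By (\ref{M}), $M(w)$ is a convex combination of $V_0,\dots,V_N$, so $|M(w)|\le1$. On the event $\{w_N=1,\ t_N\ge\rho-h^2\}$ we have $M(w)=V_N$ and $0<T-t_N\le2h^2$. There $|M(w)-\varphi(\bm Y_n,S_N)|\le3h$, by Lemma \ref{lemV}(ii). The capacity of the complement tends to $0$. So (\ref{key}) yields, with $C=8\rho+11$,
\begin{equation}\label{array}
\limsup_{n\to\infty}\big|\E[\varphi(\bm Y_n,S_{n,k_n})]-\E[V(\bm Y_n;0,0)]\big|\le Ch.
\end{equation}

{\em Step 4. Identification of the limit.} We apply (\ref{array}) to a G-normal array. Let $\xi_k=W(k)-W(k-1)$. For the $k$-th subspace take the $C_{l,Lip}$ functions of $\xi_1,\dots,\xi_k$, and for $\HH$ the union of these subspaces. The operators
$$F(\xi_1,\dots,\xi_m)\mapsto\tE[F(x_1,\dots,x_k,\xi_{k+1},\dots,\xi_m)]\big|_{x_1=\xi_1,\dots,x_k=\xi_k}$$
satisfy (a) pointwise, and satisfy (b) by (G1). For $Z_{n,k}=\sqrt{\rho/n}\,\xi_k$, $k\le n$, the sums in (\ref{c2})--(\ref{c4}) equal $\rho$, $0$ and $0$, and the sum in (\ref{c1}) is at most $3\rho^2/(n\delta)$. Also $S_{n,n}=\sqrt{\rho/n}\,W(n)$ is distributed as $\sqrt\rho\,\xi$. Hence (\ref{array}), with the constant vector $\bm Y_n=\bm y$, reads
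\begin{equation}\label{gauss}
|\overline\varphi(\bm y)-V(\bm y;0,0)|\le Ch\qquad\text{for every }\bm y.
\end{equation}
Combining (\ref{array}) with (\ref{gauss}) and letting $h\to0$ proves the lemma. $\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{thCLT}.} Lemma \ref{lemMain} without the parameter gives the result for bounded Lipschitz $\varphi$. If $0\le\kappa(x)\le I\{|x|>R\}$, then $\tE[\kappa(\sqrt\rho\,\xi)]\le\rho/R^2$. So Lemma \ref{lemLip} extends it to bounded continuous $\varphi$. $\Box$

\subsection{Proof of the functional central limit theorem}

The maximal inequality that we need is (\ref{key}) with another choice of weights.

\begin{lemma}\label{lemMax}
For each $\lambda>0$ there is $\gamma>0$, depending only on $\lambda$, such that (\ref{c1})--(\ref{c4}) with $\rho<\gamma$ imply
$$\limsup_{n\to\infty}\Capc\Big(\max_{k\le k_n}|S_{n,k}|\ge3\lambda\Big)\le6\rho^2/\lambda^4.$$
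\end{lemma}

\noindent{\bf Proof.} Choose $\gamma>0$ and $\varphi\in\mathcal K$ such that $0\le\varphi\le\gamma$, $\varphi(x)=0$ for $|x|\le\lambda$, and $\varphi(x)=\gamma$ for $|x|\ge2\lambda$. We keep the notation of the last proof. Since $\rho<\gamma$, we have $2h+T/2\le\gamma/2$ for small $h$. Then, by Lemma \ref{lemV}, $V\ge0$ everywhere and $V(t,x)\ge\gamma/2$ for $|x|\ge2\lambda$.

Let $\psi$ be non-increasing and Lipschitz, equal to $1$ on $[0,2\lambda]$ and to $0$ on $[3\lambda,\infty)$. Put $v_k=\psi(\max_{0\le i<k}|S_i|)$ for $1\le k\le N+1$, and $f_k=w_kv_k$ for $1\le k\le N$. The $f_k$ are non-increasing, so $M(f)\ge0$ by (\ref{M}). Note that $v_1=1$, and that $v_k>v_{k+1}$ only if $|S_k|>2\lambda$. On the event $\{w_N=1,\ \max_k|S_k|\ge3\lambda\}$ we have $v_{N+1}=0$, and therefore
$$M(f)=\sum_{k=1}^N(v_k-v_{k+1})V_k\ge\gamma/2.$$
By Markov's inequality, (\ref{w}), (\ref{key}) and (\ref{gauss}), the upper limit in the lemma is at most
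$$\frac2\gamma\Big(\tE[\varphi(\sqrt\rho\,\xi)]+Ch+8hT\Big).$$
Let $h\to0$, and use $\varphi(x)\le\gamma x^4/\lambda^4$ and $\tE[\xi^4]=3$. $\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{thFCLT}.} Note that $\rho(0)=0$. For $m\ge1$ put $\pi_mx(t)=x(\lfloor mt\rfloor/m)$ and $\rho_j=\rho(j/m)-\rho((j-1)/m)$. The $j$-th block
$$\{Z_{n,k}:\tau_n((j-1)/m)<k\le\tau_n(j/m)\}$$
satisfies (\ref{c1})--(\ref{c4}) with $\rho_j$ in place of $\rho$; for (\ref{c1}), recall that its terms are non-negative in $L_1$. Denote the sum of this block by $\Delta_{n,j}$.

Let $\Phi$ be bounded and Lipschitz for the uniform norm. Then $\Phi(\pi_mW_n)=F_m(\Delta_{n,1},\dots,\Delta_{n,m})$ with $F_m$ bounded and Lipschitz. Define $F_{j-1}(\bm y)=\tE[F_j(\bm y,\sqrt{\rho_j}\,\xi)]$ for $j=m,\dots,1$. These functions are bounded and Lipschitz too, and Lemma \ref{lemMain} for the $j$-th block gives
$$\E[F_j(\Delta_{n,1},\dots,\Delta_{n,j})]-\E[F_{j-1}(\Delta_{n,1},\dots,\Delta_{n,j-1})]\to0.$$
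Summing over $j$ and using (G1), we obtain
\begin{equation}\label{fdd}
\lim_{n\to\infty}\E[\Phi(\pi_mW_n)]=F_0=\tE[\Phi(\pi_m(W\circ\rho))].
\end{equation}

We now remove $\pi_m$. Fix $\lambda>0$. As $\rho(\cdot)$ is continuous, $\max_j\rho_j\to0$ when $m\to\infty$. For large $m$, Lemma \ref{lemMax} applies to every block, and so
$$\limsup_{n\to\infty}\Capc\big(\|W_n-\pi_mW_n\|\ge3\lambda\big)\le\frac6{\lambda^4}\sum_{j=1}^m\rho_j^2\le\frac{6\rho(1)}{\lambda^4}\max_j\rho_j.$$
Since $\lambda$ is arbitrary, $\lim_m\limsup_n|\E[\Phi(W_n)]-\E[\Phi(\pi_mW_n)]|=0$.

On the other side, (G2) provides for each $\eta>0$ a compact set $K\subset C_{[0,1]}$ with $P(W\circ\rho\notin K)\le\eta$ for all $P\in\mathcal P$. By equicontinuity, $\|\pi_mx-x\|\to0$ uniformly on $K$. Hence the right side of (\ref{fdd}) tends to $\tE[\Phi(W\circ\rho)]$. This proves the theorem for Lipschitz $\Phi$. The same sets $K$ satisfy the hypothesis of Lemma \ref{lemLip} in $(D_{[0,1]},\|\cdot\|)$, which gives the general case. $\Box$

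\appendix
\section*{Appendix}

\section{Conditional expectations.}

{\bf Proof of Lemma \ref{lemCond}.} Let $X\in\LL(\HH_k)$ and $Y\in\LL(\HH)$, and let $f\in\HH_k$ be bounded. By (b) and (a),
\begin{equation}\label{tower}
\E[X+fY]=\E\big[\E_k[X+fY]\big]=\E\big[X+f^+\E_k[Y]+f^-\E_k[-Y]\big].
\end{equation}
The equality in (i) follows by using (\ref{tower}) to remove the terms with indices $N,N-1,\dots,1$ in turn. The inequality follows from the case $X=0$ and sub-additivity.

For (ii) we argue as in Zhang (2016). Put $U=\E_k[X]-\E_k[Y]$ and $f=1\wedge(U^+/\delta)$, where $\delta>0$. Then $U^+\le\delta+fU$. Two applications of (\ref{tower}) give
$$\E[fU]=\E\big[fX-f\E_k[Y]\big]\le\E\big[fY-f\E_k[Y]\big]=0.$$
Thus $\E[U^+]\le\delta$ for every $\delta>0$. $\Box$

\section{Continuous test functions.}

{\bf Proof of Lemma \ref{lemLip}.} Let $\varphi$ be continuous with $|\varphi|\le1$, and take $\eta$ and $K$ as in the statement. By compactness there is $\delta>0$ such that $|\varphi(x)-\varphi(x')|\le\eta$ whenever $\dist(x,K)\le\delta$ and $\dist(x,x')\le\delta$. The functions
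$$\psi(x)=\inf_{x'}\big\{\varphi(x')+2\dist(x,x')/\delta\big\},\qquad\kappa(x)=1\wedge\big(\dist(x,K)/\delta\big)$$
are bounded and Lipschitz, and $0\le\varphi-\psi\le\eta+2\kappa$. Applying the hypothesis to $\psi$ and $\kappa$, we get
$$\limsup_{n\to\infty}\big|\E[\varphi(X_n)]-\tE[\varphi(X)]\big|\le2\eta+4\tE[\kappa(X)]\le6\eta.\qquad\Box$$

\section*{References}
\begin{description}
\item Denis, L., Hu, M. and Peng, S. (2011). Function spaces and capacity related to a sublinear expectation: application to G-Brownian motion paths. {\em Potential Anal.} {\bf 34}, 139--161.
\item Evje, S. and Karlsen, K. H. (2000). Monotone difference approximations of BV solutions to degenerate convection-diffusion equations. {\em SIAM J. Numer. Anal.} {\bf 37}, 1838--1860.
\item Guo, X. and Li, X. (2023). Functional central limit theorem with mean-uncertainty under sublinear expectation. arXiv:2307.12077.
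\item Harten, A. (1983). High resolution schemes for hyperbolic conservation laws. {\em J. Comput. Phys.} {\bf 49}, 357--393.
\item Krylov, N. V. (2020). On Shige Peng's central limit theorem. {\em Stochastic Process. Appl.} {\bf 130}, 1426--1434.
\item Peng, S. (2008). A new central limit theorem under sublinear expectations. arXiv:0803.2656.
\item Peng, S. (2010). Nonlinear expectations and stochastic calculus under uncertainty. arXiv:1002.4546.
\item Rokhlin, D. B. (2015). Central limit theorem under variance uncertainty. arXiv:1506.01551.
\item Song, Y. (2026). A Berry--Esseen bound of order $(1+\log n)/\sqrt n$ for Peng's central limit theorem. arXiv:2610.15419.
\item Wang, L. (1992). On the regularity theory of fully nonlinear parabolic equations: II. {\em Comm. Pure Appl. Math.} {\bf 45}, 141--178.
\item Zhang, L.-X. (2016). Lindeberg's central limit theorems for martingale like sequences under sub-linear expectations. arXiv:1611.01619; {\em Sci. China Math.} {\bf 64} (2021), 1263--1290.
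\item Zhang, L.-X. (2019). Functional central limit theorems for random vectors under sub-linear expectations. arXiv:1912.04715.
\end{description}

\end{document}
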